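# Choreography realizability is undecidable: a classification of all mailbox and peer-to-peer topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A choreography is a regular set of sequences of sent messages. It is realizable if it is exactly the set of send sequences of some asynchronously communicating finite automata. We prove that realizability under mailbox communication is undecidable, already for one server and two clients. This refutes the decidability claim of Basu, Bultan and Ouederni (POPL 2012).

We then determine, for every topology and for both mailbox and peer-to-peer communication, whether realizability and send-synchronizability are decidable. Each case is in PSPACE or is Π⁰₁-complete, according to a simple path condition. Finally, on arbitrary mailbox topologies, we decide both problems for round-based systems with rounds of unbounded size.

## 1. Introduction

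Two questions of Bultan, Fu, Hull and Su [1, 2] underlie the top-down design of message-passing systems.

- **Realizability.** Is a given regular language the set of send sequences of some system?
- **Send-synchronizability.** Does a given system have the same send sequences with unbounded FIFO buffers as with rendez-vous?

**Previous results.** Fu, Bultan and Su [2] gave sufficient conditions for realizability. Both problems were later claimed decidable, by comparison with buffers of capacity one [3, 4, 5]. The best known results are the following.

- Finkel and Lozes [6] showed that the capacity-one test for send-synchronizability is wrong. They proved that this problem is undecidable for peer-to-peer systems and decidable on oriented rings.
- Di Giusto, Laversa and Peters [7] proved mailbox send-synchronizability decidable on trees, and conjectured the same for multitrees.
- Delpy, Muscholl and Sutre [8] proved it undecidable in general, and decidable for 1-schedulable systems, whose executions can be rescheduled into rounds of one message. They name realizability as a further problem to address.
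- The same authors [9], building on [10, 11], showed that it is PSPACE-complete to decide whether a mailbox system can be rescheduled into rounds of arbitrary size.

To my knowledge, the decidability of realizability has remained unsettled since [6]. The known lower bounds do not transfer, because the processes are not part of the input. The only candidate implementation is the projection of the choreography, and it has no local behaviour that is hidden from rendez-vous executions. Indeed, we find topologies on which realizability is decidable and send-synchronizability is not.

Realizability of MSC graphs and global types [12, 13, 14] is a different problem. There the specification is first closed under reordering of independent events, and is in general not regular.

**New results.** We settle realizability, classify all topologies for both problems (Theorems A and B), and extend the decidability theorem of [8] to the whole class of [9] and beyond (Theorem C).

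## 2. Definitions and results

A *topology* is a finite directed graph $G=(P,C)$ without loops. Its vertices are *processes* and its edges are *channels*. A *network* on $G$ partitions the channels into *buffers*, so that all channels of a buffer have the same receiver. These are the many-to-one networks of [9]. The *mailbox* network has one buffer $\mathrm{in}_p$ for each receiver $p$. The *peer-to-peer* network has one buffer for each channel.

Each letter of a finite alphabet $\Sigma$ is assigned to a channel. Let $S_p$ and $R_p$ be the letters sent by $p$ and sent to $p$. Put $\Sigma_p=S_p\cup R_p$, and let $\pi_p$ be the projection onto $\Sigma_p$.

The *ports* of $p$ are the buffers that $p$ reads, together with one port $\mathrm{out}_p$ containing all outgoing channels of $p$. The ports of $p$ partition $\Sigma_p$. In a word over $\Sigma_p$, letters of $S_p$ are called sends and letters of $R_p$ receives.

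A *system* is a family $B=(B_p)_{p\in P}$ of nonempty prefix-closed languages $B_p\subseteq\Sigma_p^*$. It is *finite-state* if they are given by nondeterministic finite automata. An *execution* is a finite sequence of send and receive actions that starts from empty buffers, respects the FIFO order of each buffer, and gives each process $p$ a history in $B_p$. Define:

- $\mathrm{Send}(B)$, the set of sequences of letters sent in executions;
- $\mathrm{Send}_1(B)$, the same for executions in which no buffer ever holds two letters;
- $\mathrm{Sync}(B)=\{w:\pi_p(w)\in B_p\text{ for all }p\}$, the rendez-vous language.

Then $\mathrm{Sync}(B)\subseteq\mathrm{Send}_1(B)\subseteq\mathrm{Send}(B)$. The system is *send-synchronizable* if $\mathrm{Send}(B)=\mathrm{Sync}(B)$.

A *choreography* is a nonempty prefix-closed language $L$, given by a finite automaton. It is *realizable* if $L=\mathrm{Send}(B)$ for some finite-state $B$. Its *projection* is the system $\pi(L)=(\pi_p(L))_p$. The additional requirement in [4], that sent messages can always be consumed, does not change the problem (see after Corollary 2).

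In Theorems A and B the network is fixed. The alphabet and the automata form the input.

**The port graph.** An *ancestor* of $p$ is a process with a directed path to $p$, including $p$ itself. The directed graph $\Gamma_p$ has as vertices the ports of the ancestors of $p$, and two kinds of arcs.

- *Channel arcs:* for each channel $(x,y)$ with $y$ an ancestor of $p$, an arc in each direction between $\mathrm{out}_x$ and the buffer of $(x,y)$.
- *Read arcs:* for each ancestor $y\ne p$, an arc from each buffer of $y$ to $\mathrm{out}_y$.

A *bypass* is a path in $\Gamma_p$ from a buffer of $p$ to another port of $p$, where $p$ has an outgoing channel. For mailboxes, it is a path from $\mathrm{in}_p$ to $\mathrm{out}_p$.

**Theorem A (realizability).** Fix a topology $G$.

1. *Mailboxes.* If there is a bypass, realizability is Π⁰₁-complete. Otherwise it is in PSPACE, and $L$ is realizable if and only if $\mathrm{Send}_1(\pi(L))=L$.
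2. *Peer-to-peer.* Call a channel $(t,p)$ a *shortcut* if $p$ has an outgoing channel and $G$ has another simple directed path from $t$ to $p$. Realizability is Π⁰₁-complete if, for some shortcut $(t,p)$, the process $t$ is reachable from $p$ or from another in-neighbour of $p$. Otherwise it is in PSPACE.

**Theorem B (send-synchronizability).** Fix any network with at least one channel. If it has a bypass, send-synchronizability is Π⁰₁-complete. Otherwise it is PSPACE-complete, and $B$ is send-synchronizable if and only if $\mathrm{Send}_1(B)=\mathrm{Sync}(B)$. A peer-to-peer network has a bypass if and only if it has a shortcut.

Thus the capacity-one test of Basu and Bultan is correct exactly on the networks without a bypass.

A *round* consists of sends followed by receives of messages sent in that round. A system is *round-based* (mb-synchronizable in [9]) if each execution has the same message sequence chart as an execution that is a sequence of rounds.

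**Theorem C.** On arbitrary mailbox networks, send-synchronizability is decidable for systems whose message sequence charts have tree-width at most a given $k$. In particular, it is decidable for round-based systems. Realizability is decidable for choreographies whose projection is such a system.

**Examples.**

- The mailbox network $p\rightleftarrows t\rightleftarrows r$ has the bypass $\mathrm{in}_p,\mathrm{out}_t,\mathrm{in}_r,\mathrm{out}_r,\mathrm{in}_t,\mathrm{out}_p$. Both problems are undecidable on it.
- A shortest mailbox bypass ends with $\mathrm{out}_y,\mathrm{in}_t,\mathrm{out}_p$, where $y\neq p$. So $t$ lies on a directed cycle and has two in-neighbours. Both mailbox problems are therefore decidable on rings, for two processes, and on **all acyclic topologies**. This proves the multitree conjecture of [7].
- Bidirected trees have no shortcut, so both peer-to-peer problems are decidable on them.
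- On the peer-to-peer network with channels $t\to x\to p\to z$ and $t\to p$, realizability is decidable and send-synchronizability is not.

## 3. A local description of send sequences

For $u,v\in\Sigma_p^*$, identify the $i$-th letter of each port in $u$ with the $i$-th letter of that port in $v$. Write $u\sqsubseteq v$ if:

- $u$ and $v$ have the same sequence of sends;
- on each buffer of $p$, the projection of $u$ is a prefix of that of $v$;
- every receive that precedes a send in $u$ also precedes it in $v$.

This is a preorder. Write ${\uparrow}B_p$ for the upward closure of $B_p$. If $u\sqsubseteq v$ and $a\in S_p$, then $ua\sqsubseteq va$.

We use two kinds of *steps* $u\to v$. Both imply $u\sqsubseteq v$.

- A *swap* is $xcry\to xrcy$, where $r$ is a receive and $c$ lies in a different port.
- An *insertion* is a pair $u\to v$ where $u$ results from $v$ by erasing, for each buffer, some final segment of the letters of that buffer. Appending one receive is a special case.

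If $u\sqsubseteq v$, then $v$ is reached from $u$ by appending receives and then swapping. To see this, append the missing receives and sort by adjacent transpositions. In every inverted pair the two letters lie in different ports, and the one that must move left is a receive.

The next lemma is a form of the "prepone" description of [1]. The use of the projection as a canonical implementation goes back to [2, 4].

**Lemma 1.** $w\in\mathrm{Send}(B)$ if and only if $\pi_p(w)\in{\uparrow}B_p$ for all $p$.

*Proof.* In an execution with send sequence $w$, the history of $p$ is $\sqsubseteq\pi_p(w)$.

Conversely, choose $u_p\in B_p$ with $u_p\sqsubseteq\pi_p(w)$ for each $p$. Perform the sends in the order of $w$. Just before each send of $p$, let $p$ perform the outstanding receives that precede it in $u_p$. By the definition of $\sqsubseteq$, these messages have been sent and are read in FIFO order. Perform the remaining receives at the end. ∎

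**Corollary 2.** For a choreography $L$, the following are equivalent:

1. $L=\mathrm{Send}(B)$ for some system $B$, not necessarily finite-state;
2. $L=\mathrm{Send}(\pi(L))$;
3. $L=\mathrm{Sync}(\pi(L))$ and $\pi(L)$ is send-synchronizable.

*Proof.* We always have $L\subseteq\mathrm{Sync}(\pi(L))\subseteq\mathrm{Send}(\pi(L))$. So 2 and 3 are equivalent, and they imply 1. Under 1, Lemma 1 gives ${\uparrow}\pi_p(L)\subseteq{\uparrow}B_p$, and hence $\mathrm{Send}(\pi(L))\subseteq L$. ∎

Replacing $B_p$ by $B_pR_p^*$ does not change ${\uparrow}B_p$. So every realizable choreography has a realization whose buffers can always be emptied.

By Lemma 1, membership in $\mathrm{Send}(B)$ is decidable for finite-state $B$. With Corollary 2, this puts both problems in Π⁰₁.

### Local conditions

Fix $B$, and put $L=\mathrm{Sync}(B)$ and $K_p=\pi_p(L)\subseteq B_p$. Consider these conditions, for all $p$ and all $a\in S_p$.

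- **(C1)** If $w\in L$ and $\pi_p(w)a\in B_p$, then $wa\in L$.
- **(C2)** If $u\to v$ is a step, $v\in K_p$ and $ua\in B_p$, then $va\in B_p$.

Let (C2°) be (C2) restricted to swaps and to appending one receive.

**Lemma 3.** Send-synchronizability implies (C1) and (C2). The equality $\mathrm{Send}_1(B)=L$ implies (C1) and (C2°). For finite-state $B$, these conditions and this equality can be checked in PSPACE.

*Proof.* For (C1), execute $w$ with immediate receptions and then send $a$. This shows $wa\in\mathrm{Send}_1(B)$.

For (C2), let $v=\pi_p(w)$ with $w\in L$. Lemma 1 gives $wa\in\mathrm{Send}(B)$. If $B$ is send-synchronizable, then $va\in B_p$.

For (C2°), execute $w$ with immediate receptions, with one exception. If $v=ur$, then $p$ does not receive this $r$. If $u=xcry$ and $v=xrcy$, then $p$ receives this $r$ just after performing $c$. Now $p$ has history $u$ and can send $a$. So $wa\in\mathrm{Send}_1(B)=L$.

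A violation of a condition, or of the equality, is found by guessing a word letter by letter, together with the step or the capacity-one execution, while running subset constructions. This takes polynomial space. ∎

### Shortest counterexamples

Suppose that (C1) holds and $B$ is not send-synchronizable. Let $wa$ be a shortest word in $\mathrm{Send}(B)\setminus L$, with $a\in S_p$. Fix an execution with this send sequence that ends by sending $a$. Let $u$ be the history of $p$ before this send, and let $v=\pi_p(w)$. Then

$$u\sqsubseteq v,\quad ua\in B_p,\quad va\notin B_p,\quad\text{and every word of }\mathrm{Send}(B)\text{ of length}\le|w|\text{ lies in }L.\tag{$*$}$$

Each of our decidability proofs constructs a chain of steps that ends in $v$ and runs through $K_p$. Condition (C2) then carries the permission to send $a$ along the chain, contradicting $(*)$.

## 4. The decidable cases

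**Lemma 4 (rescheduling).** Let $\pi_p(w)=xcdy$, where the letters $c,d$ lie in ports $\kappa,\lambda$ of $p$. Suppose that $\Gamma_p$ has no path from $\kappa$ to $\lambda$. Then there is $w'$ with $|w'|\le|w|$ and $\pi_p(w')=xdcy$ such that:

1. if $w\in\mathrm{Send}(B)$ and $xdcy\in{\uparrow}B_p$, then $w'\in\mathrm{Send}(B)$;
2. if (C1) and (C2) hold, $w\in L$ and $d\in R_p$, then $w'\in L$.

*Proof.* Erase from $w$ all letters sent by non-ancestors of $p$, obtaining $w_0$. The receivers of these letters are also non-ancestors. So the projections on ancestors are unchanged, and the projection on a non-ancestor $q$ lies in $R_q^*$.

Let $Y$ be the set of ports reachable from $\kappa$ in $\Gamma_p$. Call a letter of $w_0$ *late* if the out-port of its sender is in $Y$, and *early* otherwise. Channel arcs go both ways. So the letters in any port of an ancestor are all late if that port is in $Y$, and all early otherwise. In particular, $c$ is late and $d$ is early.

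Within the factor of $w_0$ from $c$ to $d$, repeatedly exchange a late letter with an early letter that immediately follows it, until no such pair remains. This gives $w_0,w_1,\dots,w_n=w'$. The factor contains no other letter of $\Sigma_p$, so the projection on $p$ changes once, to $xdcy$.

Suppose that an exchange changes the projection on an ancestor $q\ne p$. The two letters lie in different ports of $q$. If the early one were a send of $q$, the late one would lie in a buffer of $q$ belonging to $Y$. The read arc would then put $\mathrm{out}_q$ in $Y$, a contradiction. So the projection on $q$ changes by a swap. Assertion 1 now follows from Lemma 1.

For assertion 2, apply the following claim successively to $w_0,\dots,w_n$.

*Claim.* Suppose that, for each $q$, the word $\pi_q(z)$ lies in $R_q^*\cup B_q$ or results from a word of $B_q$ by one swap. Then $z\in L$.

We use induction on prefixes. Let $z'b$ be a prefix of $z$, with $z'\in L$ and $b\in S_q$. By (C1), it suffices to show $\pi_q(z')b\in B_q$. This is immediate unless $\pi_q(z)=x'rc'y'$ results by a swap from $x'c'ry'\in B_q$, and $b$ occurs after $x'$. As $b$ is a send, it is not the displayed $r$. If it is the displayed $c'$, apply (C2) to $x'\to x'r$. If it occurs in $y'$, apply (C2) to the same swap on the prefixes preceding $b$. ∎

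Call a buffer $\beta$ of $p$ *delayable* if $\Gamma_p$ has no path from $\beta$ to another port of $p$. Call it *advanceable* if $\Gamma_p$ has no path from another port of $p$ to $\beta$.

**Proposition 5.** On a network without a bypass, (C1) and (C2°) imply send-synchronizability.

*Proof.* Otherwise take $(*)$. All buffers of $p$ are delayable. Choose a chain $u=u_0\to\dots\to u_n=v$ of appended receives and swaps. Every $u_i$ lies in ${\uparrow}B_p$.

By downward induction, every $u_i$ is the projection of a word of $\mathrm{Send}(B)$ of length at most $|w|$. To undo an appended receive, take a prefix. To undo a swap $xcry\to xrcy$, use Lemma 4(1), with $\kappa$ the buffer of $r$.

By $(*)$, every $u_i$ lies in $K_p$. Now (C2°) gives $va\in B_p$, a contradiction. ∎

**Proposition 6.** Suppose that every buffer of every process with an outgoing channel is delayable or advanceable. If $B_p=K_p$ for all $p$, then (C1) and (C2) imply send-synchronizability.

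*Proof.* Otherwise take $(*)$. Call a receive of $p$ *fast* if its buffer is advanceable, and *slow* otherwise. The sends divide $u$ and $v$ into corresponding gaps. Rearrange $v$ into a word $s$ as follows.

- Each fast receive stays in its gap of $v$.
- Each slow receive goes to its gap of $u$, or to the last gap if it does not occur in $u$.
- Each gap lists first its fast receives in the order of $v$, then its slow receives from $u$ in the order of $u$, then any other slow receives in the order of $v$.

Let $s'$ be $s$ without the receives absent from $u$. Then $s'\to s$ is an insertion. Note that the gap of a receive in $v$ is never later than its gap in $u$.

In $u$ and $s'$, the sends and slow receives have the same relative order, and fast receives only move left relative to them. So sorting $u$ into $s'$ uses only swaps that move a fast receive left. Since $u\in B_p=K_p$, Lemma 4(2) keeps all these words in $K_p$.

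In $s$ and $v$, the sends and fast receives have the same relative order, and slow receives only move left relative to them when passing from $s$ to $v$. So sorting $s$ into $v$ uses only swaps that move a slow receive left. Slow buffers are delayable, and all these words lie in ${\uparrow}B_p$. The downward induction of Proposition 5 puts them in $K_p$.

Applying (C2) along $u\to^*s'\to s\to^*v$ gives $va\in B_p$, a contradiction. ∎

**The upper bounds.** Lemma 3 and Proposition 5 give the test and the PSPACE bound in Theorem B. With Corollary 2 they give those in Theorem A(1). The comparisons with the input choreography also take polynomial space, by subset constructions.

For PSPACE-hardness in Theorem B, put all letters on one channel $(p,q)$ and let $B_p=\Sigma^*$. Send-synchronizability then means $B_q=\Sigma^*$. This is universality of nondeterministic automata with all states final, which is PSPACE-complete [15].

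In a peer-to-peer network, moving between out-ports of $\Gamma_p$ means following channels forwards without entering $p$. This has two consequences.

- The buffer $(t,p)$ is non-delayable exactly when there is another simple directed path from $t$ to $p$.
- It is non-advanceable exactly when $t$ is reachable from $p$ or from another in-neighbour of $p$.

The first proves the last sentence of Theorem B. Together they show that the decidable case of Theorem A(2) is the network hypothesis of Proposition 6. To decide realizability there, first check $\mathrm{Sync}(\pi(L))=L$. This ensures $B_p=K_p$ for $B=\pi(L)$. Then check (C1) and (C2).

## 5. The undecidable cases

The difficulty is that the send language of our system must be regular, although the simulated queue is unbounded. We therefore let the processes send almost freely, and let them issue *certificates* about what they have seen. Each certified property is regular and upward closed, so buffering creates no new certificates. Together, the certificates force a rigid global order. Only one letter, the *alarm*, has a guard that is not upward closed.

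### 5.1 Queue automata

Consider a finite automaton with one FIFO queue over $\Delta$. Let $D$ be its set of transitions. Each transition enqueues one letter, dequeues one letter, or does neither. This defines morphisms $\mathrm{enq},\mathrm{deq}:D^*\to\Delta^*$.

Let $X\subseteq D^*$ be the regular set of paths from the initial to the final state. A word $x\in X$ is *valid* if $\mathrm{deq}(y)$ is a prefix of $\mathrm{enq}(y)$ for every prefix $y$ of $x$. The existence of a valid word is the classical Σ⁰₁-complete reachability problem for queue automata (cf. [6, 16]).

We may assume the following.

- Each word of $X$ starts with an enqueue and ends with a transition that does neither.
- If there is a valid word, then there is one with $\mathrm{enq}(x)=\mathrm{deq}(x)$.

To arrange this, first enqueue and dequeue a dummy letter, and allow the queue to be drained before a new final transition.

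### 5.2 Frames

A *frame* for a process $p$ consists of channels $c_1,\dots,c_m$, possibly with repetitions, an index $k<m$, and a channel $e$, subject to the following conditions.

- **(F1)** Each *link* $(j,j+1)$ has a designated *owner*, an ancestor of $p$. Either $c_j$ and $c_{j+1}$ lie in one port of the owner (a *port link*), or the owner receives on $c_j$ and sends on $c_{j+1}$ (a *relay link*).
- **(F2)** The channels $c_k,c_{k+1},e$ lie in one port of an ancestor $t\neq p$ of $p$.
- **(F3)** Either $c_1$ and $c_m$ lie in one port of $p$ (the frame is *closed*), or $p$ receives on $c_1$ and sends on $c_m$ (the frame is *open*).
- **(F4)** The frame has one of two types.
  - *Type I:* it is closed, and $p$ sends on $e$ and receives on $c_1$. Put $\ell=1$ and $(g,h)=(\mathrm{enq},\mathrm{deq})$.
  - *Type II:* $p$ receives on $e$ and sends on $c_m$. Put $\ell=m$ and $(g,h)=(\mathrm{deq},\mathrm{enq})$.

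The frame is *separated* if no $c_j$ lies in the port of $p$ that contains $e$.

For example, the mailbox network $p\rightleftarrows t\rightleftarrows r$ has the separated Type I frame $(t,p),(t,r),(r,t),(r,t),(t,p)$, with $k=3$ and $e=(p,t)$.

### 5.3 The system

Fix a frame and a queue automaton. Channel $c_j$ carries the *clock letters* $A_j=\{d^j:d\in D\cup\{\#\}\}$, where superscripts are tags. Channel $e$ carries the *payload letters* $\Delta$. Put $[d]=d^1\cdots d^m$. For $f\in\{g,h\}$, define a morphism on $D^*$ by

$$\langle d\rangle_f=d^1\cdots d^k\,f(d)\,d^{k+1}\cdots d^m .$$

For $i<j$, let $E_{ij}=\{d^id^j:d\in D\}^*$. We say that a word:

- is *$(i,j)$-complete* if its projection on $A_i\cup A_j$ has a prefix in $E_{ij}\#^i\#^j$;
- *$(i,j)$-overflows* if this projection has a prefix in $E_{ij}A_iA_i$;
- *passes the audit* if its projection on $A_k\cup\Delta\cup A_{k+1}$ begins with the projection of $\langle x\rangle_f\#^k$, for some $x\in X$ and $f\in\{g,h\}$;
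- *passes the test* if its projection on $A_\ell\cup\Delta$ equals the projection of some $\langle x\rangle_g$, with $x\in D^*$, followed by a word of $\Delta^*\#^\ell\Delta^*$.

All four properties are regular. The first two exclude each other.

The *monitors* are the following properties, each with an owner.

| Monitor | Owner |
|---|---|
| For a port link: the word is $(j,j+1)$-complete | the owner of the link |
| For a relay link: it is $(j,j+1)$-complete or $(j,j+1)$-overflows | the owner of the link |
| It passes the audit | $t$ |
| For a closed frame: it is $(1,m)$-complete | $p$ |

Each monitor depends only on letters of its owner, and stays true when letters are appended.

**Lemma 7.** Each monitor is upward closed on the histories of its owner. For an open frame, $(1,m)$-overflow is upward closed on the histories of $p$.

*Proof.* It suffices to consider swaps. A property that depends on a single port is unaffected by them.

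In the remaining cases, the owner receives $A_i$ and sends $A_j$, with $i<j$. A swap changes the projection on $A_i\cup A_j$ only by moving a letter of $A_i$ left over a letter of $A_j$. If the latter lies outside the witnessing prefix, that prefix is untouched. Otherwise it is preceded by a word of $E_{ij}A_i$, and the result overflows. ∎

For each monitor not owned by $p$, choose a simple directed path from its owner to $p$. Add a fresh *certificate* letter for each channel of this path. Also add letters $\mathsf{alarm}$ and $\mathsf{idle}$ on outgoing channels of $p$.

Let $B_q$ consist of the words over $\Sigma_q$ in which each send is allowed by the history preceding it, under these rules.

1. A letter of $A_j$ is allowed if $\#^j$ has not yet been sent.
2. The first certificate of a monitor is allowed if the history satisfies the monitor. Each later certificate is allowed if the previous one has been received.
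3. The alarm is allowed if both of the following hold:
   - (i) the history satisfies all monitors owned by $p$, and contains the last certificate of every other monitor;
   - (ii) the history passes the test, or the frame is open and the history $(1,m)$-overflows.
4. Payload letters and $\mathsf{idle}$ are always allowed.

Receives are unrestricted. The system $B$ is finite-state, and $L=\mathrm{Sync}(B)$ is a choreography. Both are computable from the queue automaton.

**Lemma 8 (rigidity).** Suppose that $w\in L$ satisfies all link monitors, contains $\#^m$, and does not $(1,m)$-overflow. Then its projection on the clock letters is $[d_1]\cdots[d_n][\#]$, with all $d_i\in D$.

*Proof.* Write this projection as $[d_1]\cdots[d_n]z$, with $d_i\in D$ and $n$ maximal. The word $z$ still satisfies the link monitors, contains $\#^m$, and does not $(1,m)$-overflow. Let $z'$ be its prefix ending at the first letter of $A_m$.

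Each link monitor forces the first letter of $A_j$ to precede the first letter of $A_{j+1}$. So $z'$ contains a letter of every $A_j$, and the first occurrences come in the order $1,\dots,m$. As $z$ does not $(1,m)$-overflow, $z'$ has exactly one letter of $A_1$, say $d^1$.

Suppose that $d^j$ is the only letter of $A_j$ in $z'$. The monitor of $(j,j+1)$ forces the first letter of $A_{j+1}$ to be $d^{j+1}$. A second letter of $A_{j+1}$ in $z'$ is excluded by the monitor if $d\in D$, and by rule 1 if $d=\#$.

By induction, $z'=[d]$. Maximality of $n$ gives $d=\#$, and rule 1 gives $z=z'$. ∎

**Proposition 9.** If there is no valid word, then $\mathrm{Send}(B)=L$.

*Proof.* We use induction on length. Let $wa\in\mathrm{Send}(B)$, with $w\in L$ and $a\in S_q$. Put $v=\pi_q(w)$. The letter $a$ is allowed after some $u\sqsubseteq v$. Since receives are unrestricted, it suffices to show that $a$ is allowed after $v$.

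By Lemma 7, rules 1, 2, 3(i) and 4 are upward closed. So we may assume $q=p$ and $a=\mathsf{alarm}$, and we need only prove 3(ii) for $v$.

Since $v$ satisfies 3(i) and $w\in L$, following the certificates backwards shows that $w$ satisfies every monitor. If the frame is open and $v$ $(1,m)$-overflows, we are done. Otherwise $u$ passes the test, by 3(ii) and Lemma 7.

Now Lemma 8 applies. For a closed frame, $w$ is $(1,m)$-complete. For an open frame, $w$ does not $(1,m)$-overflow, and the test supplies $\#^\ell=\#^m$.

Let $x=d_1\cdots d_n$ be given by Lemma 8. By the audit, $x\in X$. Moreover, for some $f\in\{g,h\}$, the projection of $w$ on clock and payload letters is $\langle x\rangle_f$ followed by $[\#]$ with some payload letters inserted. If $f=g$, then $v$ passes the test, as required.

Suppose $f=h$. The projection of $u$ on $A_\ell$ ends in $\#^\ell$ and is a prefix of that of $v$. So $u$ passes the test with the same $x$. Let $y=d_1\cdots d_i$.

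- *Type I.* For $i<n$, the payload sent before receiving $d_{i+1}^1$ is $g(y)$ in $u$ and $h(y)$ in $v$. Since $u\sqsubseteq v$, every send that precedes this receive in $v$ precedes it in $u$. So $\mathrm{deq}(y)=h(y)$ is a prefix of $g(y)=\mathrm{enq}(y)$. The case $i=n$ follows because $d_n$ does not touch the queue.
- *Type II.* For $i\ge1$, the payload received before sending $d_i^m$ is $g(y)$ in $u$ and $h(y)$ in $v$. Since $u\sqsubseteq v$, the word $\mathrm{deq}(y)=g(y)$ is a prefix of $h(y)=\mathrm{enq}(y)$.

In both cases $x$ is valid, a contradiction. ∎

**Proposition 10.** Suppose that there is a valid word.

1. If the frame is separated, then $L$ is not realizable.
2. Suppose that the frame has Type II, that link $(1,2)$ is owned by $t$, and that none of $c_2,\dots,c_m$ lies in the buffer $\beta$ of $e$. Then $B$ is not send-synchronizable.

*Proof.* Take a valid $x=d_1\cdots d_n$ with $g(x)=h(x)$. Let $Z$ list all certificates, each path in order. Put

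$$w_f=\langle x\rangle_f\,[\#]\,Z\quad(f\in\{g,h\}),\qquad u=\pi_p(w_g),\qquad v=\pi_p(w_h).$$

All monitors hold after $\langle x\rangle_f[\#]$, so $w_g,w_h\in L$. The word $u$ passes the test. The word $v$ does not, since $n\geq2$ and $g(d_1)\ne h(d_1)$. Nor does $v$ $(1,m)$-overflow. Therefore

$$w_g\,\mathsf{alarm}\in L,\qquad w_h\,\mathsf{alarm}\notin L.$$

*Part 1.* The words $u$ and $v$ have the same sequence of payload letters, and the same sequence of other letters. By separation, they agree on every port. Each non-payload letter is preceded by payload $g(y)$ in $u$ and by $h(y)$ in $v$, for a common prefix $y$ of $x$.

In Type I, $p$ sends the payload and $|g(y)|\ge|h(y)|$. In Type II, $p$ receives it and $|g(y)|\le|h(y)|$. In both cases $u\sqsubseteq v$.

Suppose $L=\mathrm{Send}(B')$. Then $u\,\mathsf{alarm}\in{\uparrow}B'_p$, and so $v\,\mathsf{alarm}\in{\uparrow}B'_p$. For $q\ne p$, we have $\pi_q(w_h)\in{\uparrow}B'_q$, and appending the alarm adds at most a receive. Lemma 1 gives $w_h\,\mathsf{alarm}\in L$, a contradiction.

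*Part 2.* Form $u'$ from $v$ by moving only the letters of $\beta$, keeping their order. Just before sending $d_i^m$, process $p$ reads from $\beta$ until it has read $|g(d_1\cdots d_i)|$ payload letters in total. It reads the rest of $\beta$ at the end. Since $x$ is valid, $u'\sqsubseteq v$.

The sends in $u'$ are clock letters that obey rule 1. The word $u'$ passes the test and contains all required certificates. It satisfies the monitors owned by $p$, because these involve no letter of $\beta$. Hence $u'\,\mathsf{alarm}\in B_p$. By Lemma 1, $w_h\,\mathsf{alarm}\in\mathrm{Send}(B)\setminus L$. ∎

### 5.4 Finding frames

List the channels of the channel arcs along a path in $\Gamma_p$. Two consecutive channels in the list either meet at a port or are separated by one read arc. So they form a port link or a relay link. A channel also forms a port link with itself.

**Theorem A(1).** Take a shortest path from $\mathrm{in}_p$ to $\mathrm{out}_p$. Its last arc is $\mathrm{in}_t\to\mathrm{out}_p$, for a channel $e=(p,t)$ with $t$ an ancestor of $p$.

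Let $c_1,\dots,c_k$ be the channels along the rest of the path. Then $c_1$ enters $p$, $c_k$ enters $t$, and none of them leaves $p$. Put $c_{k+1}=c_k$. Continue with the channels $c_{k+2},\dots,c_m$ of a simple directed path from $t$ to $p$.

Both $c_1$ and $c_m$ lie in $\mathrm{in}_p$, and $c_k,c_{k+1},e$ lie in $\mathrm{in}_t$. This is a separated frame of Type I.

**Theorem A(2).** Let $e=(t,p)$ be the given shortcut. Let $\sigma$ be another simple path from $t$ to $p$, with its first channel listed twice. These two copies will be $c_k$ and $c_{k+1}$. They lie in $\mathrm{out}_t$, as does $e$.

- If there is a simple path $\rho$ from $p$ to $t$, list $\rho$, then $\sigma$, then any outgoing channel of $p$. This is a closed frame.
- Otherwise take a simple path $\rho$ to $t$ from another in-neighbour $x$ of $p$. List $(x,p)$, then $\rho$, then $\sigma$, then any outgoing channel of $p$. The first link is a port link at $\mathrm{out}_x$. This is an open frame.

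Both frames have Type II. Neither list contains $e$, which is alone in its buffer. So both are separated.

In all these cases, Propositions 9 and 10(1) show that $L$ is realizable if and only if there is no valid word. This completes the proof of Theorem A. ∎

**Theorem B.** Take a shortest bypass, from a buffer $\beta$ of $p$ to another port $\gamma$ of $p$. Its first arc is $\beta\to\mathrm{out}_t$, for a channel $e=(t,p)$. List its channels as $c_1=e,c_2,\dots$. The channel $c_2$ leaves $t$, so we can put $k=1$ and let $t$ own link $(1,2)$.

If $\gamma=\mathrm{out}_p$, the last channel leaves $p$. Otherwise it enters $p$, and we append an outgoing channel of $p$. This gives an open frame of Type II. Since the bypass is a simple path, only $c_1$ lies in $\beta$.

By Propositions 9 and 10(2), $B$ is send-synchronizable if and only if there is no valid word. This completes the proof of Theorem B. ∎

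### 5.5 Robustness

The positive instances are realized by deterministic finite-state processes that accept every incoming message in every state. The system never deadlocks, because $\mathsf{idle}$ can always be sent. By Corollary 2, the negative instances have no realization even by infinite-state processes. So undecidability holds for every class of implementations between these two.

It also holds under the convention of [1], where processes have final states and only executions ending in final states with empty buffers are counted. Lemma 1 then holds with the extra requirement that the history of $p$ has the same length as $\pi_p(w)$.

For this variant, send the alarm to a fresh process that receives nothing else. Positive instances stay positive, with all states final, because the buffers can always be emptied. In Proposition 10(1) we have $|u|=|v|$. The word $w_h\,\mathsf{alarm}$ has the same projection as $w_g\,\mathsf{alarm}$ on the fresh process, and the same as $w_h$ on all remaining processes other than $p$. The same contradiction follows.

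## 6. Round-based systems and bounded tree-width

Fix a mailbox network. The *message sequence chart* (MSC) of an execution is the graph of its labelled events. Edges join consecutive events of a process, and join each matched send to its receive.

Let $\prec$ be the transitive closure of these edges together with the *mailbox order*. In that order, a matched send precedes every send to the same process that is unmatched or is received later. The executions with a given MSC are exactly the linearizations of $\prec$ [9, Section 2].

Call $p$ *drained* in an MSC $M$ if all messages sent to $p$ are received. The send events labelled in $\Sigma_p$ then form two $\prec$-chains: the sends by $p$ and the sends to $p$. Merge the chains by putting a send $r$ to $p$ before a send $s$ by $p$ exactly when $r\prec s$. Call the resulting word $\mathrm{view}_p(M)$. It is a linear extension of $\prec$ on these events.

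Any linear extension of a partial order on a subset extends to one of the whole order. Hence:

> (†) If $M$ is an MSC of $B$, every linear extension of $\prec$ on the send events labelled in $\Sigma_p$ equals $\pi_p(w')$, for the send sequence $w'$ of some execution with MSC $M$.

**Proposition 11.** A mailbox system $B$ is send-synchronizable if and only if it satisfies (C1), (C2) and

- **(C3)** $\mathrm{view}_p(M)\in B_p$ for every MSC $M$ of $B$ and every $p$ drained in $M$.

*Proof.* Necessity follows from Lemma 3 and (†). For sufficiency, suppose that the conditions hold and take $(*)$.

Suppose first that the chosen execution leaves a message to $p$ unread. Write $w=w_1bw_2$, where $b$ is the first such message. Let $z$ be the projection of $w_2$ on $S_p$. Then $u\sqsubseteq\pi_p(w_1)z$, and for the other processes $za$ contributes only receives. Lemma 1 gives $w_1za\in\mathrm{Send}(B)$.

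This word has length at most $|w|$, so it lies in $L$, and $\pi_p(w_1)za\in B_p$. Since $\pi_p(w_1)z\to v$ is an insertion, (C2) gives $va\in B_p$, a contradiction.

So $p$ is drained. Let $M$ be the MSC just before $a$ is sent, and put $v_0=\mathrm{view}_p(M)$. After $a$ is sent, the view is $v_0a$, because all messages to $p$ were received earlier. By (C3), $v_0a\in B_p$.

Both $v_0$ and $v$ are linear extensions of $\prec$ on the same events, and $v_0\sqsubseteq v$ by the definition of the view. Sort $v_0$ into $v$ by swaps. Only $\prec$-incomparable pairs are exchanged, so every intermediate word is a linear extension.

By (†), each intermediate word is the projection of a send sequence of length $|w|$. By $(*)$, each lies in $K_p$. Now (C2) gives $va\in B_p$, a contradiction. ∎

**Proof of Theorem C.** We use monadic second-order logic (MSO) on MSCs, following [11]. We need the following standard theorem [17]: given an MSO sentence and an integer $k$, it is decidable whether the sentence has a finite model of tree-width at most $k$.

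The order $\prec$ is MSO-definable, and so is the order of $\mathrm{view}_p$. Membership of a definable word in a regular language is expressed by guessing a run. Being an MSC of $B$ is also definable: one states the conditions on labels and edges, the acyclicity of $\prec$, and the existence of local runs.

So one computable sentence describes the MSCs of $B$ that violate (C3). Under the tree-width bound, (C3) is therefore decidable. Proposition 11 and Lemma 3 decide send-synchronizability, and Corollary 2 gives the statement on realizability.

It remains to bound the tree-width of an execution that is a sequence of rounds (cf. [11]). List its sends in execution order, with each receive immediately after its matching send. For each process, a prefix of this list contains:

- all its events from earlier rounds;
- an initial segment of its sends in the current round;
- an initial segment of its receives in the current round, because its mailbox is FIFO.

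Thus at most three edges per process, and one message edge, leave any prefix. The MSC has cutwidth, and hence tree-width, at most $3|P|+1$. ∎

By [9], being round-based is itself decidable in PSPACE. So one can check whether this case of Theorem C applies.
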